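\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\CI}{\mathbf{CI}}
\newcommand{\Rec}{\mathbf{Rec}}
\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MSm}{\mathbf{MSm}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Cb}{\overline{C}}
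\newcommand{\bcube}{{\overline{\square}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rm}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Reciprocity sheaves: an elementary comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over any field, of the theorem of Kahn, Saito and Yamazaki which describes reciprocity sheaves by means of cube-invariant modulus presheaves with transfers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note reproves the main results of \cite{KSY} by elementary means, without the results of \cite{Saito} on which the original proof depends.

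Let $\PST$ be Voevodsky's category of presheaves with transfers over a field $k$, and let $\HI$ and $\NST$ be its full subcategories of $\A^1$-invariant presheaves and of Nisnevich sheaves \cite{MVW}. Kahn, Saito and Yamazaki have enlarged $\HI$ in two ways. Both start from a \emph{modulus pair} $M=(\Xb,Y)$, where $\Xb$ is proper and $Y$ is an effective Cartier divisor with smooth complement $X$, and both attach to $M$ a quotient of the representable presheaf $\Ztr(X)$.

In \cite{rec}, $X$ is quasi-affine. The quotient $h(M)$ is obtained by killing the divisors of those functions on relative curves which are congruent to $1$ modulo $Y$. A presheaf with transfers lies in $\Rec$ if each of its sections over a quasi-affine $X$ factors through some $h(M)$.

In \cite{KSY}, $X$ is arbitrary. The quotient $h_0(M)$ is obtained by killing the boundaries of homotopies parametrised by $\bcube=(\P^1,\infty)$, and it leads in the same way to a category $\RSC$. This definition is tied to the category $\CI$ of $\bcube$-invariant modulus presheaves with transfers, and to the functor $\omega_!$ which sends modulus presheaves to $\PST$.

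We prove the following two statements, which are Theorems 1 and 2 of \cite{KSY}.

\begin{Th}[Theorem \ref{t:formal}]\label{T1}\
\begin{enumerate}
\item The category $\RSC$ contains $\HI$.
\item The essential image of $\CI$ under $\omega_!$ is $\RSC$, and $\omega_!:\CI\to\RSC$ admits a fully faithful right adjoint.
\end{enumerate}
\end{Th}

\begin{Th}\label{T2} Let $k$ be any field.
\begin{enumerate}
\item (Theorem \ref{t:h}). If the interior of $M$ is quasi-affine, then $h_0(M)=h(M)$. In particular $\RSC\subset\Rec$.
\item (Corollary \ref{c:sheaves}). Every Zariski separated object of $\Rec$ lies in $\RSC$. In particular
\[\RSC\cap\NST=\Rec\cap\NST.\]
\end{enumerate}
\end{Th}

Theorem \ref{T1} is formal, and our proof only condenses that of \cite[\S 2]{KSY}. The geometry is in Theorem \ref{T2}, and we simplify both of its parts.

Part (1) is proved in \cite[\S\S 3.3--3.4]{KSY} by taking norms, after translating the modulus condition into divisibility conditions on the coefficients of a minimal polynomial. (See \cite[Th.~3.3]{BS} for an analogous comparison of Chow groups.) We observe that a homotopy is already a relative curve equipped with a function congruent to $1$, except that it is proper rather than finite over the ambient scheme. Stein factorisation removes this difference. In the other direction we use the graph of the function, as in \cite[Lem.~3.4.1]{KSY}.

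The equality in (2) is obtained in \cite[Cor.~3.2.3]{KSY}, for $k$ perfect, from Saito's theorem that Nisnevich sheafification preserves $\RSC$ \cite[Th.~0.1]{Saito}. That theorem rests on an extension of Voevodsky's theory of standard triples to modulus pairs. We know of no other proof of the equality; the survey \cite{OR}, for instance, refers to \cite{KSY}. Here we glue moduli directly: if $Z_1,\dots,Z_r\subset\Xb$ are moduli for a section on the members of an affine cover of $X$, then any divisor $Y$ containing $Z_1\cap\dots\cap Z_r$ and having complement $X$ is a modulus on $X$. On a curve over a field, this is the weak approximation theorem. One reduces to that case by an injectivity lemma, which we prove by writing down a single rational function.

Several ingredients have precedents. The reduction to curves over function fields occurs in \cite{rec}, where local symbols are used to show that Zariski sheafification preserves $\Rec$ over a perfect field, and in \cite[Appendix]{Sug} for $\RSC$. Approximation underlies the local symbols of Rosenlicht and Serre \cite[Ch.~III]{Serre}. For objects of $\Rec$, the injectivity lemma follows from \cite[Th.~6]{rec}. Our proof of it uses Quillen's fibration in curves \cite[\S 7]{Qui}, as does Voevodsky's for $\HI$ \cite[Lect.~11]{MVW}, with a choice of function in the spirit of Ojanguren and Panin \cite{OP}.

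\begin{Rm}
The original order of deduction can now be reversed: together with \cite[Th.~7]{rec}, the gluing argument implies \cite[Th.~0.1]{Saito}. See Corollary \ref{c:saito}.
\end{Rm}

\subsection*{Notation and conventions}
The field $k$ is arbitrary. Apart from generic fibres, all schemes are separated and of finite type over $k$, and $\Sm$ is the category of smooth ones. Given a closed subscheme $Z\subset W$ and a morphism $C\to W$, we write $Z_C$ for the scheme-theoretic inverse image of $Z$. The subscheme defined by the $n$-th power of the ideal of $Z$ is written $nZ$. If $|Z'|\subset|Z|$, then $Z'\subset nZ$ for large $n$.

\section{Review of definitions}

\subsection{Modulus pairs}
All our modulus pairs are proper. Thus $M=(\Xb,Y)$ consists of a proper scheme and an effective Cartier divisor whose complement, the \emph{interior} $M^\circ$, is smooth. For $X\in\Sm$, let $\MSm(X)$ be the collection of modulus pairs with interior $X$. It is nonempty: take a Nagata compactification and blow up the boundary.

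Let $N=(\Sbar,\Sigma)$ be another modulus pair. An elementary correspondence from $N^\circ$ to $M^\circ$ is \emph{admissible} if $Y_C\le\Sigma_C$, where $C$ is the normalisation of its closure in $\Xb\times\Sbar$. Such correspondences generate a subgroup $\MCor(N,M)$ of the group $\Cor(N^\circ,M^\circ)$ of finite correspondences. One obtains a category $\MCor$ \cite[Def.~1.3.1]{KMSY1}, which is symmetric monoidal \cite[\S 2.1]{KMSY3} for
\[N\otimes M=(\Sbar\times\Xb,\ \Sigma\times\Xb+\Sbar\times Y).\]
Put $\bcube=(\P^1,\infty)$. We write $p:N\otimes\bcube\to N$ for the projection and $i_0,i_1$ for its sections at $0$ and $1$, and use the same letters on interiors.

\subsection{Modulus presheaves}
Let $\MPST$ be the category of additive presheaves of abelian groups on $\MCor$. Its full subcategory $\CI$ consists of those $H$ for which all the maps $p^*:H(N)\to H(N\otimes\bcube)$ are bijective. For $F\in\PST$, put $\omega^*F(M)=F(M^\circ)$. By \cite[Prop.~2.2.1]{KMSY1}, $\omega^*$ has a left adjoint $\omega_!$, given by the filtered colimit
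\begin{equation}\label{e:omega}
\omega_!H(X)=\varinjlim_{M\in\MSm(X)}H(M).
\end{equation}
The transition maps come from the identity of $X$, when it is admissible.

\begin{definition}[{\cite[\S 2.2]{KSY}}]
For $M\in\MSm(X)$, let $h_0(M)$ be the image under $\omega_!$ of the presheaf
\[N\longmapsto\Coker\big(i_0^*-i_1^*:\MCor(N\otimes\bcube,M)\to\MCor(N,M)\big).\]
It is a quotient of $\Ztr(X)$, by Lemma \ref{l:h0} below. For $F\in\PST$, one calls $M$ an \emph{SC-modulus} for $a\in F(X)$ if $a:\Ztr(X)\to F$ factors through $h_0(M)$. The presheaves all of whose sections admit an SC-modulus form the full subcategory $\RSC$ of $\PST$.
\end{definition}

\subsection{Homotopies}\label{s:homotopies}
Let $M=(\Xb,Y)\in\MSm(X)$. By additivity, it is enough to describe $h_0(M)(S)$ for connected $S\in\Sm$. An \emph{$M$-homotopy over $S$} is an elementary correspondence $V$ from $S\times\A^1$ to $X$ such that $Y_C\le\infty_C$, where $C$ is the normalisation of the closure of $V$ in $\Xb\times S\times\P^1$. Its boundary is
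\[\partial V=V\circ i_0-V\circ i_1\in\Cor(S,X).\]

\begin{lemma}[{cf.\ \cite[Lem.~2.2.2]{KSY}}]\label{l:h0}
As $N$ runs through $\MSm(S)$, the union of the groups $\MCor(N\otimes\bcube,M)$ is the group generated by the $M$-homotopies, and the union of the groups $\MCor(N,M)$ is $\Cor(S,X)$. Hence $h_0(M)(S)$ is the quotient of $\Cor(S,X)$ by the boundaries of $M$-homotopies.
\end{lemma}

\begin{proof}
Let $(\Sbar,\Sigma)\in\MSm(S)$, and let $V$ be an elementary correspondence from $S\times\A^1$ to $X$. On the normalisation of its closure in $\Xb\times\Sbar\times\P^1$, the inequality $Y\le\infty+n\Sigma$ holds for some $n\ge1$ if and only if $Y\le\infty$ holds outside $\Sigma$. This proves the first assertion. For the second, omit the factor $\P^1$. No condition remains, because a correspondence finite over $S$ is closed in $\Xb\times S$. The last assertion follows from \eqref{e:omega}.
\end{proof}

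\section{$\bcube$-invariance and SC-moduli}

\subsection{A criterion for $\bcube$-invariance}

\begin{lemma}[{cf.\ \cite[Prop.~2.1.5]{KSY}}]\label{l:CI}
An object $H$ of $\MPST$ lies in $\CI$ if and only if $i_0^*=i_1^*$ on $H(N\otimes\bcube)$ for every $N$.
\end{lemma}

\begin{proof}
Both maps are left inverse to $p^*$, so they agree if $p^*$ is bijective. For the converse, multiplication defines a morphism $\mu:\bcube\otimes\bcube\to\bcube$, since the pole order of a product is at most the sum of the pole orders of its factors. Given $c\in H(N\otimes\bcube)$, apply the hypothesis for $N\otimes\bcube$ to $(1_N\otimes\mu)^*c$. It gives $p^*i_0^*c=c$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
For $F\in\PST$, let $\widetilde F(M)\subset F(M^\circ)$ be the subgroup of sections with SC-modulus $M$, as in \cite[\S 3]{RS}.

\begin{thm}\label{t:formal}
We have $\HI\subset\RSC$ and $\omega_!(\CI)\subset\RSC$. The functor $F\mapsto\widetilde F$ is right adjoint to $\omega_!:\CI\to\RSC$, with invertible counit. Thus the former is fully faithful and the latter is essentially surjective.
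\end{thm}

\begin{proof}
By Lemma \ref{l:h0}, a section $a\in F(M^\circ)$ lies in $\widetilde F(M)$ exactly when
\[i_0^*\alpha^*a=i_1^*\alpha^*a\quad\text{for all $N$ and all }\alpha\in\MCor(N\otimes\bcube,M).\]
This is automatic if $F\in\HI$, so $\HI\subset\RSC$. In general the condition is stable under pull-back in $\MCor$, so $\widetilde F$ is a subobject of $\omega^*F$. By Lemma \ref{l:CI}, it lies in $\CI$ (take for $\alpha$ the identity), and it contains the image of every morphism $H\to\omega^*F$ with $H\in\CI$. Therefore
\[\Hom(\omega_!H,F)=\Hom(H,\widetilde F)\qquad(H\in\CI).\]
For $F=\omega_!H$, this says that the canonical map $H(M)\to F(M^\circ)$ lands in $\widetilde F(M)$. Hence $\omega_!H\in\RSC$ by \eqref{e:omega}. Finally, the counit at $X$ is the inclusion $\bigcup_{M\in\MSm(X)}\widetilde F(M)\subset F(X)$, which is an equality for $F\in\RSC$.
\end{proof}

\section{Comparison with Rosenlicht--Serre reciprocity}

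\subsection{Review of relative curves}
Let $\Xb$ be proper, let $Z\subset\Xb$ be a closed subscheme with smooth complement $U$, and let $S\in\Sm$ be connected. A \emph{relative curve} for $(\Xb,Z)$ over $S$ will be a proper morphism $\phi:C\to\Xb\times S$, where $C$ is normal and integral, dominates $S$, has dimension $\dim S+1$, and satisfies $Z_C\ne C$. Put
\[G(C,Z)=\{f\in k(C)^\times\mid f\in 1+I_x\text{ for all }x\in Z_C\},\]
where $I\subset\sO_C$ is the ideal of $Z_C$.

Suppose that $U$ is quasi-affine and $f\in G(C,Z)$. The image under $\phi$ of a component of $\div f$ is closed in $\Xb\times S$ and contained in $U\times S$. It is thus proper and quasi-affine over $S$, hence finite over $S$. As $\phi_*\div f$ is a cycle of dimension $\dim S$, it belongs to $\Cor(S,U)$.

\begin{definition}[{\cite[\S 2]{rec}, \cite[\S 3.1]{KSY}}]
Let $M=(\Xb,Y)$ have quasi-affine interior $X$. Then $h(M)(S)$ is the quotient of $\Cor(S,X)$ by the cycles $\phi_*\div f$, where the relative curve $\phi$ is a \emph{finite} morphism and $f\in G(C,Y)$. An object $F$ of $\PST$ lies in $\Rec$ if, for $X\in\Sm$ quasi-affine, every map $\Ztr(X)\to F$ factors through $h(M)$ for some $M\in\MSm(X)$.
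\end{definition}

We need two standard facts \cite[Prop.~1.4]{Ful} about a proper surjection $\rho:C\to C'$ of integral schemes and a function $f\in k(C)^\times$:
\begin{enumerate}
\item[(a)] if $\dim C'<\dim C$, then $\rho_*\div_Cf=0$;
\item[(b)] if $\dim C'=\dim C$ and $f\in k(C')$, then
\[\rho_*\div_Cf=[k(C):k(C')]\div_{C'}f.\]
\end{enumerate}
In particular, any rational map from a relative curve to a proper scheme may be assumed to be a morphism. Indeed, replacing $C$ by the normalised closure of the graph preserves both the condition $f\in G(C,Z)$ and the cycle $\phi_*\div f$.

Let $\lambda$ be the coordinate of $\P^1$ and put $t=\lambda/(\lambda-1)$. Then $\div t=[0]-[1]$, and $t-1$ is a local equation of $\infty$. Let $M=(\Xb,Y)$ be any modulus pair, $V$ an $M$-homotopy over $S$, and $C$ as in \S\ref{s:homotopies}. The projection $\phi:C\to\Xb\times S$ is a relative curve, and
\begin{equation}\label{e:boundary}
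t\in G(C,Y),\qquad\partial V=\phi_*\div t.
\end{equation}
The first statement follows from $Y_C\le\infty_C$. The second follows from (b), because $V\circ i_0$ and $V\circ i_1$ are the cycles of the Cartier divisors $\lambda=0$ and $\lambda=1$ on $V$.

\subsection{Statements and consequences}

\begin{thm}\label{t:h}
Let $M=(\Xb,Y)$ have quasi-affine interior $X$, and let $S\in\Sm$ be connected. The following families generate the same subgroup of $\Cor(S,X)$:
\begin{enumerate}
\item[(i)] the boundaries of $M$-homotopies over $S$;
\item[(ii)] the cycles $\phi_*\div f$, for finite relative curves $\phi$ and $f\in G(C,Y)$;
\item[(iii)] the cycles $\phi_*\div f$, for all relative curves $\phi$ and $f\in G(C,Y)$.
\end{enumerate}
Consequently $h_0(M)=h(M)$ and $\RSC\subset\Rec$.
\end{thm}

Say that $F\in\PST$ has \emph{local moduli} if, for all $X\in\Sm$ and $a\in F(X)$, there is an affine open cover of $X$ on each member of which $a$ has an SC-modulus.

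\begin{thm}\label{t:glue}
If $F\in\PST$ is Zariski separated and has local moduli, then $F\in\RSC$.
\end{thm}

These are proved in \S\ref{s:h} and in \S\S\ref{s:inj}--\ref{s:glue} respectively. Here is what they imply.

\begin{cor}\label{c:sheaves}
A Zariski separated presheaf with transfers lies in $\Rec$ if and only if it lies in $\RSC$.
\end{cor}

\begin{proof}
By Theorem \ref{t:h}, $\RSC\subset\Rec$ and objects of $\Rec$ have local moduli. Apply Theorem \ref{t:glue}.
\end{proof}

Separatedness cannot be omitted \cite[Rem.~3.2.4]{KSY}. For the next corollary only, we use \cite[Th.~7 (1), (3)]{rec}: if $F\in\Rec$, then its Zariski sheafification $F_\Zar$ has transfers compatible with those of $F$, and equals its Nisnevich sheafification $F_\Nis$.

\begin{cor}\label{c:saito}
If $F\in\Rec$, and in particular if $F\in\RSC$, then $F_\Nis\in\RSC$.
\end{cor}

\begin{proof}
Sections of $F_\Zar$ come locally from $F$, so $F_\Zar$ has local moduli.
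\end{proof}

\subsection{Proof of Theorem \ref{t:h}}\label{s:h}
Family (ii) is contained in family (iii). By (a), we may disregard relative curves with $\dim\phi(C)<\dim C$.

\medskip
\emph{From} (i) \emph{to} (ii). Write $\partial V=\phi_*\div t$ as in \eqref{e:boundary}, and take the Stein factorisation
\[C\xrightarrow{\ \rho\ }C'\xrightarrow{\ \phi'\ }\Xb\times S,\qquad\rho_*\sO_C=\sO_{C'}.\]
Then $C'$ is normal and integral. Being generically finite, $\rho$ is birational. So $\phi'$ is a finite relative curve and $\partial V=\phi'_*\div t$. Let $\pi$ be an equation of $Y_{C'}$ at one of its points $y$. The function $(t-1)/\pi$ is regular along $\rho^{-1}(y)$. Since $\rho$ is proper, it lies in $(\rho_*\sO_C)_y=\sO_{C',y}$. Thus $t\in G(C',Y)$.

\medskip
\emph{From} (iii) \emph{to} (i). Let $f\in G(C,Y)$ with $f\ne1$. We may assume that $f/(f-1)$ defines a morphism $C\to\P^1$. It pulls $t$ back to $f$, so
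\begin{equation}\label{e:ineq}
Y_C\le\infty_C.
\end{equation}
Let $W$ be the image of $C$ in $\Xb\times S\times\P^1$, and $V$ its part over $\A^1$. By \eqref{e:ineq}, $V$ lies over $X$. It is therefore proper and quasi-affine, hence finite, over $S\times\A^1$. It surjects onto $S\times\A^1$, since $\dim V=\dim S+1$.

The inequality \eqref{e:ineq} descends along the surjection from $C$ to the normalisation of $W$. Indeed, if a local equation of $\infty-Y$ had a pole along a prime divisor of this normalisation, its inverse would be regular and vanish at some point of $C$, contradicting \eqref{e:ineq}. So $V$ is an $M$-homotopy, and (b) gives $\phi_*\div f=[k(C):k(W)]\,\partial V$.\qed

\subsection{Restriction to an open subset}\label{s:inj}
We begin with a variant of Quillen's normalisation lemma \cite[\S 7, Lem.~5.12]{Qui}.

\begin{lemma}\label{l:noether}
Let $S=\Spec A$ be smooth and connected of dimension $d$, and let $z\in A\setminus\{0\}$ vanish at a closed point $s$. There is a finite morphism $(x_1,\dots,x_d):S\to\A^d$ such that $x_d\in zA$ and $(x_1,\dots,x_{d-1}):S\to\A^{d-1}$ is smooth at $s$.
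\end{lemma}

\begin{proof}
Noether normalisation for the ideal $zA$ \cite[Th.~13.3]{Eis} provides a finite morphism $(y_1,\dots,y_d):S\to\A^d$ with $y_d\in zA$. For $i<d$, we arrange that $y_i(s)=0$ by composing $y_i$ with the minimal polynomial of $y_i(s)$ over $k$. Choose $v_1,\dots,v_{d-1}\in A$ whose differentials are independent at $s$. Choose finitely many generators $e_j$ of the $k[y]$-module $A$, and write $v_ie_j=\sum_lc_{ijl}(y)e_l$. Let $n\ge2$ exceed the total degrees of the polynomials $c_{ijl}$, and set
\[x_i=y_i^n+v_i\quad(i<d),\qquad x_d=y_d.\]
For $i<d$ we have $dx_i=dv_i$ at $s$, whence smoothness. By induction on the degree of monomials, the relations
\[y_i^ne_j=x_ie_j-\sum_lc_{ijl}(y)e_l\quad(i<d),\qquad y_de_j=x_de_j\]
show that the elements $y_1^{m_1}\cdots y_{d-1}^{m_{d-1}}e_j$ with all $m_i<n$ generate $A$ as a $k[x]$-module.
\end{proof}

\begin{lemma}\label{l:inj}
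Let $F$ be as in Theorem \ref{t:glue} and let $S\in\Sm$ be connected. A section $b\in F(S)$ which vanishes on a nonempty open subset is zero.
\end{lemma}

\begin{proof}
It suffices to show that $b$ vanishes near a given closed point $s$. We may assume that $S$ is affine, that $b$ has an SC-modulus $(\Sbar,Y)$, and that $b$ vanishes on $S_z=\{z\ne0\}$ for a nonzero function $z$ with $z(s)=0$. Apply Lemma \ref{l:noether}, and let $T\subset S$ be an affine neighbourhood of $s$ which is smooth over $\A^{d-1}$.

Let $C$ be the connected component of $S\times_{\A^{d-1}}T$ containing the diagonal $\Delta\simeq T$. It is smooth and affine of dimension $d+1$, so the ideal $I$ of $\Delta$ is invertible. Let $u$ and $c$ be the pull-backs of $x_d$ to $C$ from $S$ and from $T$ respectively. Then $u-c\in I$, and $u$ defines a finite morphism $C\to T\times\A^1$, which is surjective for dimension reasons. Hence $E=\{u=0\}$ is nonempty and finite over $T$. By the Chinese remainder theorem, some $g\in I$ generates $I$ at all the points of $E$ above $s$. After shrinking $T$, it generates $I$ at every point of $E$. For $n\ge1$, put
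\[f=\frac{u^n(u-c)+g}{u^n(u-c)+1}.\]
Along $E$, the numerator generates $I$ and the denominator is a unit. Therefore $\div_Cf=\Delta+D$ with $D$ disjoint from $E$. Since $z$ divides $u$, the divisor $D$ lies over $S_z$.

Embed $C$ in $\Sbar\times T\times\P^1$ with last coordinate $u$, and let $\Cb$ be the normalisation of its closure. The projection $\phi:\Cb\to\Sbar\times T$ is a relative curve. As $C$ is finite over $T\times\A^1$, the boundary $\Cb\setminus C$ is the zero set of $w=1/u$, a regular function on $\Cb\setminus E$. This boundary contains $|Y_{\Cb}|$. So for large $n$, the function $w^n(g-1)$ is a section of the ideal of $Y_{\Cb}$ over $\Cb\setminus E$. The formula
\[f-1=\frac{w^{n+1}(g-1)}{1-cw+w^{n+1}}\]
then shows that $f$ is a unit along the boundary and that $f\in G(\Cb,Y)$. By Theorem \ref{t:h},
\[0=(\phi_*\div f)^*b=b|_T+(\phi_*D)^*(b|_{S_z})=b|_T.\qedhere\]
\end{proof}

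\subsection{Two lemmas on moduli}
The first lemma lets us place all local moduli on one compactification (compare \cite[\S 2.1]{rec}). The second lets us intersect them.

\begin{lemma}\label{l:change}
Let $U$ be a smooth affine open subscheme of a proper scheme $\Xb$, let $F\in\PST$, and suppose that $a\in F(U)$ has an SC-modulus. There is a closed subscheme $Z\subset\Xb$ with complement $U$ such that $(\phi_*\div f)^*a=0$ for every relative curve $\phi:C\to\Xb\times S$ for $(\Xb,Z)$ and every $f\in G(C,Z)$.
\end{lemma}

\begin{proof}
Let $(\Ub,B)$ be an SC-modulus for $a$, and let $P$ be the closure of the diagonal copy of $U$ in $\Xb\times\Ub$. This copy is closed in $U\times\Ub$, so $B_P$ lies over $\Xb\setminus U$. Take for $Z$ a thickening of $\Xb\setminus U$ such that $B_P\subset Z_P$. Given $\phi$ and $f$, we may assume that $C\to\Xb$ lifts to $P$. Then $C\to\Ub\times S$ is a relative curve and $f\in G(C,B)$. The divisor of $f$ lies over $U$, so its image in $\Cor(S,U)$ is the same for both compactifications. Apply Theorem \ref{t:h} to $(\Ub,B)$.
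\end{proof}

\begin{lemma}\label{l:approx}
Let $\Gamma$ be a proper normal integral curve over a field, and let $D,D_1,\dots,D_r$ be effective divisors on it, with $r\ge1$ and $\min_iD_i\le D$. Every nonzero function $f\equiv1\bmod D$ is a product $f_1\cdots f_r$ with $f_i\equiv1\bmod D_i$.
\end{lemma}

\begin{proof}
For each $x$ in the finite set $\bigcup_i|D_i|$, choose an index $i(x)$ at which the multiplicity of $x$ in $D_i$ is smallest. Let $n$ exceed all multiplicities of the $D_i$. By weak approximation, there are nonzero functions $f_1,\dots,f_{r-1}$ such that, at each of these points,
\[f_i\in\begin{cases}f\cdot(1+\mathfrak m_x^n)&\text{if }i=i(x),\\ 1+\mathfrak m_x^n&\text{if }i\ne i(x).\end{cases}\]
The same then holds for $f_r=f/(f_1\cdots f_{r-1})$. Let $x\in|D_i|$. If $i\ne i(x)$, clearly $f_i\equiv1\bmod D_i$ at $x$. If $i=i(x)$, this follows from $f\equiv1\bmod D$, because $D_i\le D$ at $x$.
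\end{proof}

\subsection{Proof of Theorem \ref{t:glue}}\label{s:glue}
Let $X\in\Sm$ and $a\in F(X)$. Choose $(\Xb,Y)\in\MSm(X)$ and a finite affine open cover $(U_i)$ of $X$ such that each $a|_{U_i}$ has an SC-modulus. Let $Z_i\subset\Xb$ be given by Lemma \ref{l:change} for $a|_{U_i}$. The scheme-theoretic intersection of the $Z_i$ has support $|Y|$. Replacing $Y$ by a multiple, we get
\begin{equation}\label{e:cap}
\bigcap_iZ_i\subset Y.
\end{equation}
We claim that $M=(\Xb,Y)$ is an SC-modulus for $a$. Let $V$ be an $M$-homotopy over a connected $S\in\Sm$. By Lemmas \ref{l:h0} and \ref{l:inj}, it is enough to show that $(\partial V)^*a$ vanishes after shrinking $S$.

Write $\partial V=\phi_*\div t$ with $\phi:C\to\Xb\times S$, as in \eqref{e:boundary}, and let $\Gamma$ be the generic fibre of $C\to S$. Let $J$ be the nonempty set of indices $i$ such that the generic point of $C$ maps into $U_i$. For $i\in J$, the subscheme $D_i=(Z_i)_\Gamma$ is an effective divisor. For $i\notin J$, we have $(Z_i)_\Gamma=\Gamma$. So \eqref{e:cap} gives $\min_{i\in J}D_i\le Y_\Gamma$, and Lemma \ref{l:approx} yields
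\[t=\prod_{i\in J}f_i,\qquad f_i\equiv1\bmod D_i.\]
The points of $(Z_i)_C$ at which $f_i-1$ does not belong to the ideal of $(Z_i)_C$ form a closed subset of $C$ which misses $\Gamma$. Since $C$ is proper over $S$, we can make these subsets empty by shrinking $S$. Then $f_i\in G(C,Z_i)$ for all $i\in J$, and by the choice of the $Z_i$,
\[(\partial V)^*a=\sum_{i\in J}(\phi_*\div f_i)^*(a|_{U_i})=0.\]
This proves Theorem \ref{t:glue}, and with it Theorem \ref{T2}.\qed

\end{document}
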